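# A short proof of the saturation dichotomy for permutation matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berendsohn proved that a permutation matrix has linear saturation function if it is decomposable, and bounded saturation function otherwise. We give a short, self-contained proof. One explicit matrix, defined from the left-to-right maxima of the permutation, serves as a witness for every indecomposable pattern, and it avoids the pattern by a count of rows. The construction also improves the upper bound for indecomposable $k\times k$ patterns from $9k^4$ to $24k^3$.

## 1. Introduction

All matrices have entries 0 and 1. A matrix *contains* a pattern $P$ if $P$ can be obtained from it by deleting rows and columns and changing ones to zeros. Otherwise it *avoids* $P$. It is *$P$-saturating* if it avoids $P$, but changing any zero to a one creates an occurrence of $P$. The least number of ones in a $P$-saturating $n\times n$ matrix is denoted by $\operatorname{sat}(P,n)$.

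A permutation matrix is *decomposable* if it has the form

$$\begin{pmatrix}X&0\\0&Y\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}0&X\\Y&0\end{pmatrix}$$

with $X,Y$ nonzero. Otherwise it is *indecomposable*.

**Theorem.** *Let $P$ be a $k\times k$ permutation matrix and let $n\ge1$.*

1. *If $P$ is decomposable, then $n\le \operatorname{sat}(P,n)\le 2(k-1)n$.*
2. *If $P$ is indecomposable, then $\operatorname{sat}(P,n)\le 24k^3$.*

*In particular, $P$ has linear saturation function if and only if it is decomposable.*

### Previous work

Brualdi and Cao [5] initiated the study of saturation for 0-1 matrices. Fulek and Keszegh [6] showed that every saturation function is bounded or linear, proved part 1, and found a $5\times5$ permutation matrix with bounded saturation function. Geneson [7] proved boundedness for almost all permutation matrices, and Berendsohn [1] proved it for another infinite family.

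The full characterization is due to Berendsohn [2, Theorem 1.1]. He obtained the bound $9k^4$ in part 2 and asked for a better bound, especially by way of a simpler construction. His proof selects a spanning oscillation, which is a certain induced path in the inversion graph. It then uses one of three witness constructions, depending on the oscillation. The hardest case passes to maximal "tall traversals" and requires a long case analysis of possible embeddings. Later work [3, 4] cites [2] for the characterization, and I know of no other proof.

### What is new

The new contribution is the witness in Section 2 and its verification. A single construction handles all indecomposable permutations. It needs no oscillations, traversals or structure theorem, and indecomposability enters through one inequality. The cubic bound is also new.

Several surrounding ideas are known. Witnesses come from [6], and the gluing in Section 3 comes from [1, 2], which generalize an argument in [6]. Covering an empty row with shifted partial copies of $P$ is the method of [1, 2, 6, 7]. Counting the nonempty rows available to an occurrence is used in [2], where it settles the simplest case. Our matrix is arranged so that this count settles every case.

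Everything needed is proved below, including the known parts.

### Conventions

We number rows **from bottom to top** and identify $P$ with the word $\pi=\pi_1\cdots\pi_k$, where $\pi_s$ is the row of the one in column $s$. The numbers $1,\dots,k$ are the *letters* of $\pi$. "Before" and "after" refer to their order in this word.

An occurrence of $P$ is thus a choice of a one $\hat p$ for each letter $p$, such that the rows of $\hat 1,\dots,\hat k$ strictly increase and the columns strictly increase in the order of the word.

In a matrix that avoids $P$, a row or column is *expandable* if it is empty (all zero) and adding a one anywhere in it creates an occurrence of $P$.

## 2. The witness

**Proposition.** *Let $P$ be an indecomposable $k\times k$ permutation matrix with $k\ge2$. There is a matrix $M$ with $2k-1$ rows and at most $4k^2-2k$ columns that avoids $P$ and has an expandable row.*

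By a left-right reflection, we may assume that $1$ comes before $k$. Since $P$ is indecomposable, $1$ is not the first letter and $k$ is not the last. Put

$$\alpha=\text{the largest letter before }1,\qquad \beta=\text{the smallest letter after }k.$$

Set $x_0=\alpha$. As long as $x_i<\beta$, let $x_{i+1}$ be the leftmost letter larger than $x_i$. This gives successive left-to-right maxima

$$\alpha=x_0<x_1<\dots<x_m,\qquad x_m\ge\beta,$$

where possibly $m=0$.

For $0\le i<m$, write $\pi=U_iV_i$, where $V_i$ begins with $x_{i+1}$. The largest letter of $U_i$ is $x_i$. Let $v_i$ be the smallest letter of $V_i$. Then

$$v_i<x_i,\qquad\text{and the letters }\ 1,\ x_{i+1},\ v_i,\ k\ \text{ appear in this order.}\tag{1}$$

Indeed, if $v_i>x_i$, then $U_iV_i$ would be a decomposition of $P$. The letter $x_{i+1}$ comes after $1$ because $x_{i+1}>\alpha$. The letter $v_i$ lies in $V_i$ and is not its first letter. Finally, $v_i$ comes before $k$ because $v_i<x_i<\beta$.

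### Construction

The rows of $M$ are numbered $-(k-1),\dots,k-1$, and row $0$ is empty. A *block of type $[a,b]$* consists of $2k$ identical consecutive columns, whose ones are in exactly the nonzero rows from $a$ to $b$. Define blocks $A_0,\dots,A_{m-1}$ and $B_1,\dots,B_k$ of the following types:

$$A_i:\ [\,1-x_{i+1},\,-1\,],\qquad\quad
B_w:\ \begin{cases}[\,v_i-w,\ k-w\,]&\text{if }x_i\le w<x_{i+1}\text{ for some }i<m,\\[2pt] [\,1-w,\ k-w\,]&\text{otherwise.}\end{cases}$$

Assemble $M$ as follows.

- Place $B_1,\dots,B_k$ from left to right.
- Insert each $A_i$ immediately before $B_{x_i}$.
- Add a *left margin* with as many columns as there are letters before $1$, and a *right margin* with as many columns as there are letters after $k$. The margins have ones in all nonzero rows.

The margins have at most $k-2$ columns together, and $m\le k-2$. So $M$ has at most $k-2+2k(2k-2)\le 4k^2-2k$ columns.

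**Example.** For $\pi=315264$ we have $\alpha=x_0=3$, $\beta=4$, $x_1=5$ and $v_0=2$. Here is $M$, with each block drawn as one column and the margins labelled L and R.

```
 row   L  B1  B2  A0  B3  B4  B5  B6   R
   5   1   1   .   .   .   .   .   .   1
   4   1   1   1   .   .   .   .   .   1
   3   1   1   1   .   1   .   .   .   1
   2   1   1   1   .   1   1   .   .   1
   1   1   1   1   .   1   1   1   .   1
   0   .   .   .   .   .   .   .   .   .
  -1   1   .   1   1   1   1   1   1   1
  -2   1   .   .   1   .   1   1   1   1
  -3   1   .   .   1   .   .   1   1   1
  -4   1   .   .   1   .   .   1   1   1
  -5   1   .   .   .   .   .   .   1   1
```

The blocks $B_w$ form a descending staircase that is too thin to hold $P$. The blocks $A_i$ help to make row $0$ expandable, and the blocks following them are shortened to compensate.

### $M$ avoids $P$

Suppose there is an occurrence, and let $\hat1,\dots,\hat j$ be its entries below row $0$. There are only $k-1$ rows on each side of row $0$, so $1\le j\le k-1$. Counting rows gives two facts.

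**(a)** *If $\hat k$ lies in $B_w$, then $w\le j$.* This holds because the $k-j$ entries above row $0$ occupy distinct rows among $1,\dots,k-w$.

**(b)** *If $p\le j$ and $\hat p$ lies in row $p-u$ or higher, then $j<u$.* This holds because the $j-p+1$ entries $\hat p,\dots,\hat j$ occupy distinct rows among the $u-p$ rows $p-u,\dots,-1$.

The left margin is too narrow to hold $\hat1$ together with the entries before it. The right margin is too narrow to hold $\hat k$ together with the entries after it. Since $\hat1$ is to the left of $\hat k$, neither of them lies in a margin.

The entry $\hat k$ is above row $0$, so it lies in some $B_w$, and $w\le j$ by (a). By (b) with $p=1$, the entry $\hat1$ cannot lie in any $B_u$ with $u\le w$. It therefore lies in some $A_i$ with $x_i\le w$. Applying (b) to it again gives

$$x_i\le w\le j<x_{i+1}.\tag{2}$$

Thus $\hat x_{i+1}$ is above row $0$, so it is not in $A_i$. By the order in (1), both $\hat x_{i+1}$ and $\hat v_i$ lie to the right of $A_i$ and to the left of $\hat k$. Since $w<x_{i+1}$, no other $A$-block lies in this range. So $\hat v_i$ lies in some $B_u$ with $x_i\le u\le w$, and hence in row $v_i-u$ or higher.

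Since $v_i<x_i\le j$, fact (b) gives $j<u\le w$. This contradicts (2).

### Row $0$ is expandable

Fix a letter $w$. We look for occurrences in which every letter $p$ is placed in row $p-w$, so that $w$ is the new one in row $0$.

The *prefix* of $w$ consists of the letters strictly before it, and the *suffix* of those strictly after it. Say that the prefix or suffix *fits* in a set of columns if its letters $p$ can be placed there, in their left-to-right order, on ones of $M$ in rows $p-w$. Say that $w$ *covers* a column if its prefix fits strictly to the left of that column and its suffix fits strictly to the right. It suffices to show that every column is covered by some letter.

Each block has a vertical midline, with $k$ columns on each side. Let $c_w$ be the midline of $A_i$ if $w=x_i$ with $i<m$, and the midline of $B_w$ otherwise. The lines $c_1,\dots,c_k$ run from left to right. We claim that

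$$\text{the prefix of $w$ fits to the left of $c_w$, and its suffix fits to the right of $c_w$.}\tag{3}$$

If $w<x_0$ or $w\ge x_m$, use the two halves of $B_w$. Otherwise $x_i\le w<x_{i+1}$ for some $i<m$. For $p\ne w$, row $p-w$ is then filled in $A_i$ when $p\in U_i$, and in $B_w$ when $p\in V_i$. So place $U_i$ in $A_i$ and $V_i$ in $B_w$, omitting $w$. The letter $w$ belongs to $U_i$ exactly when $w=x_i$. Hence the part containing $w$ goes into the block with midline $c_w$, and we put its letters before and after $w$ in the left and right halves of that block. This proves (3).

By (3), the columns are covered as follows.

- The first letter has an empty prefix, so it covers the left margin. Likewise, the last letter covers the right margin.
- The prefix of $x_0=\alpha$ fits in the left margin, because $\alpha$ comes before $1$. So $x_0$ covers all columns between the left margin and $c_{x_0}$.
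- For $i<m$, the prefix of $x_{i+1}$ is $U_i$. It fits in the left half of $A_i$, because $1-x_{i+1}\le p-x_{i+1}\le-1$ for $p\in U_i$. So $x_{i+1}$ covers all columns between $c_{x_i}$ and $c_{x_{i+1}}$.
- The suffix of $\beta$ fits in the right margin, because $\beta$ comes after $k$. So $\beta$ covers all columns between $c_\beta$ and the right margin.

Since $\beta\le x_m$, every column is covered. This proves the Proposition. $\square$

## 3. Proof of the Theorem

### The linear bounds

Both arguments here are due to Fulek and Keszegh [6].

First, $\operatorname{sat}(P,n)\le2(k-1)n$ for every $k\times k$ permutation matrix $P$. This is trivial for $n<k$. For $n\ge k$, let $\pi_s=1$, and fill with ones the top $k-1$ rows, the first $s-1$ columns and the last $k-s$ columns. In any occurrence, $\hat1$ would have to lie outside these rows and columns, so the matrix avoids $P$. A one added anywhere else serves as $\hat 1$ in an occurrence whose other entries lie in the top $k-1$ rows. The matrix is therefore saturating, and it has at most $2(k-1)n$ ones.

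Now let $P$ be decomposable. After a reflection, $\pi=UV$, where $U,V$ are nonempty and every letter of $U$ is smaller than every letter of $V$. Suppose that a $P$-saturating matrix has an empty row. For each column, add a one in that row and column, and choose a resulting occurrence. Label the column $U$ or $V$ according to the part that contains the new one.

The first column has label $U$ and the last has label $V$. So some column $c$ has label $U$ while column $c+1$ has label $V$. The occurrence for $c$ gives a copy of $V$ above the empty row, in columns greater than $c$. The occurrence for $c+1$ gives a copy of $U$ below the empty row, in columns at most $c$. Together they form an occurrence of $P$ in the original matrix, a contradiction.

Thus no row is empty, and $\operatorname{sat}(P,n)\ge n$. This proves part 1.

### Boundedness

Let $P$ be indecomposable. If $k=1$ or $n<4k^2$, part 2 follows from the bound $2(k-1)n$. Assume $k\ge2$ and $n\ge4k^2$.

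Let $M$ be the matrix from the Proposition. Applying the Proposition to the transpose of $P$ and transposing back gives a matrix $M'$ that avoids $P$ and has an expandable column. Put

$$W=\begin{pmatrix}M&0\\0&M'\end{pmatrix}.$$

This matrix has fewer than $4k^2$ rows and fewer than $4k^2$ columns. It avoids $P$, since an occurrence meeting both $M$ and $M'$ would decompose $P$.

The expandable row of $M$ remains expandable in $W$. To see this, add a one to that row in the last column of $M$. It is the rightmost entry of an occurrence within $M$, so it can be moved to any column further right. Similarly, the expandable column of $M'$ remains expandable, since a one added to it in the top row of $M'$ can be moved upward.

Duplicate this empty row and this empty column until the matrix is $n\times n$. The result still avoids $P$, and all the duplicates are expandable. Now add ones, one at a time and without creating $P$, until the matrix is saturating. No one can be added in an expandable row or column, so all the ones lie in the original cells of $W$.

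Hence $\operatorname{sat}(P,n)\le16k^4$. This completes the proof of the characterization.

### The cubic bound

One more observation improves the count. In the orientation of Section 2, call a column of $M$ *exceptional* if it lies in a margin or in the right half of $B_k$. There are at most $2k$ exceptional columns.

A one placed below $M$ in any other column creates an occurrence of $P$. Use the new one as $\hat1$, and put each letter $p\ge2$ in row $p-k-1$. Place the letters before $1$ in the left margin and the letters after $1$ in the right half of $B_k$. This is possible because $B_k$ has ones in all rows $1-k,\dots,-1$. The observation is preserved by a left-right reflection.

Consequently, every one of the saturating matrix constructed above lies in one of the $2k-1$ rows of $M$, one of the $2k-1$ columns of $M'$, or an exceptional column. These are fewer than $6k$ lines, each containing fewer than $4k^2$ cells of $W$. Therefore $\operatorname{sat}(P,n)\le24k^3$. $\square$
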